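\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newtheorem{remark}[definition]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\lt}{L^2(\R)}
\newcommand{\ltr}{L^2(\R,\R)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lspan}{\operatorname{span}}

\begin{document}

\title[Lattice barriers in wavelet phase retrieval]{Lattice barriers in phase retrieval with Morlet and Mexican hat wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

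\begin{abstract}
Let $\Psi$ be a finite family of wavelets, each equal to one fixed Gaussian times a linear combination of modulated monomials. Examples are the Morlet wavelet, the Mexican hat and the derivatives of a Gaussian. We show that the scalogram samples
$$
|W_\psi f(\Lambda)|, \qquad \psi\in\Psi,
$$
on a hyperbolic lattice $\Lambda$ \emph{never} determine all $f\in\lt$ up to a global phase, however dense the lattice and however large the family. The failure persists for real-valued signals, and the ambiguous signals are dense. In particular, the known sampling theorems for these wavelets do not extend from bandlimited to square-integrable signals. Behind this lies a structural fact: every such wavelet system, regardless of its redundancy, splits into two incomplete and uniformly minimal subsystems.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Wavelet phase retrieval} asks for the reconstruction of a signal from the magnitude of its wavelet transform. The question comes from audio processing, where sounds are analyzed and modified at the level of these magnitudes and then have to be resynthesized \cite{MW,Wald}. The wavelet transform of $f\in\lt$ with respect to $\psi\in\lt$ is
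$$
W_\psi f(x,y)=\frac1{\sqrt y}\int_\R f(t)\,\overline{\psi\Big(\frac{t-x}{y}\Big)}\,dt,\qquad x\in\R,\ y>0,
$$
and $|W_\psi f|$ is called the scalogram. Multiplying $f$ by a unimodular constant leaves the scalogram unchanged, so one can only hope to recover $f$ up to such a constant. The standard sampling sets of wavelet theory are the \emph{hyperbolic lattices}
$$
\Lambda(a,b)=\{(a^{-j}bk,\,a^{-j}) : j,k\in\Z\},\qquad a>1,\ b>0 .
$$

Alaifari, Bartolucci and Wellershoff proved two positive results that apply to classical wavelets. If $\psi$ is real-valued and its transforms are real-analytic, as for the Mexican hat, then the scalogram on any set of positive measure determines every real-valued $f\in\lt$ up to sign \cite{ABW2}. If $\psi$ has finitely many vanishing moments, as for the Mexican hat and the Morlet wavelet, then the scalogram on any hyperbolic lattice determines every real-valued \emph{bandlimited} $f$ up to sign \cite{ABW1}. In \cite[Section 3.2]{ABW2} they ask for which wavelets and lattices uniqueness holds without bandlimiting, and they obtain it for three Poisson-type wavelets on sufficiently dense lattices. For the Morlet wavelet and the Mexican hat the question has, to our knowledge, remained open. Our answer is negative in a strong sense:
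\emph{\begin{center}
finitely many wavelets of Morlet or Mexican hat type never allow\\ phase retrieval, or even sign retrieval, from a hyperbolic lattice.
\end{center}}
\noindent This is a wavelet counterpart of the lattice barrier that Grohs and Liehr \cite{GL} discovered for the short-time Fourier transform (STFT), and the proof starts from their idea.

\subsection{Main results}
We write $f\sim h$ if $f=ch$ for some $c\in\C$ with $|c|=1$. The space of real-valued functions in $\lt$ is denoted by $\ltr$. On this space, $f\sim h$ means $f=\pm h$.

\begin{definition}\label{def:main}
A finite non-empty set $\Psi\subset\lt\setminus\{0\}$ is a \emph{Gaussian wavelet family} if there are $\alpha>0$ and a finite set $V\subset\R$ such that every $\psi\in\Psi$ satisfies
$$
\psi(t)=e^{-\alpha t^2}\sum_{\nu\in V}p_\nu(t)e^{i\nu t},\qquad \int_\R\psi(t)\,dt=0,
$$
with complex polynomials $p_\nu$ depending on $\psi$. We call $(\Psi,\Lambda)$ a \emph{uniqueness pair} for $X\subseteq\lt$ if any $f,h\in X$ with
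$$
|W_\psi f(\lambda)|=|W_\psi h(\lambda)|\quad\text{for all }\psi\in\Psi,\ \lambda\in\Lambda
$$
satisfy $f\sim h$.
\end{definition}

The Morlet wavelets $(e^{i\nu t}-e^{-\nu^2/2})e^{-t^2/2}$ with $\nu\neq0$, the Mexican hat $(1-t^2)e^{-t^2/2}$ and all derivatives of positive order of $e^{-t^2/2}$ are of this form. So is any finite collection of them.

\begin{theorem}\label{thm:A}
Let $\Psi$ be a Gaussian wavelet family and let $\Lambda$ be a hyperbolic lattice. Then $(\Psi,\Lambda)$ is a uniqueness pair neither for $\lt$ nor for $\ltr$. In each of the two spaces, the signals that are not determined by their scalogram samples form a dense subset.
\end{theorem}

With phase information the situation is very different. For $a=2$ and all sufficiently small $b$, the Mexican hat generates a frame \cite[Section 3.3]{Daub}, so every signal is stably determined by its samples. Theorem \ref{thm:A} also separates wavelets from the STFT, where four suitable windows of the form ``polynomial times Gaussian'' remove the lattice barrier \cite{GLR}. Here no finite number of wavelets in the class does. We derive Theorem \ref{thm:A} from the existence of signals whose sampled wavelet transforms have disjoint supports.

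\begin{theorem}\label{thm:B}
Let $\Psi$ be a Gaussian wavelet family and let $\Lambda$ be a hyperbolic lattice. For every integer $r\ge2$, every $f\in\lt$ and every $\varepsilon>0$ there are linearly independent $u_0,\dots,u_{r-1}\in\lt$ with $\|u_0-f\|<\varepsilon$ and
$$
W_\psi u_m(\lambda)\,W_{\psi'}u_n(\lambda)=0\qquad\text{for all } m\neq n,\ \ \psi,\psi'\in\Psi,\ \ \lambda\in\Lambda .
$$
If $f$ is real-valued, then all $u_n$ can be chosen real-valued.
\end{theorem}

The samples of $\sum_n c_nu_n$ therefore depend only on the moduli $|c_n|$. The underlying property of the wavelet system can be stated without reference to phase retrieval. Recall that a system in a Hilbert space is \emph{uniformly minimal} if the distance from each of its elements to the span of the others is bounded below by a positive constant.

\begin{theorem}\label{thm:C}
Let $\psi$ belong to a Gaussian wavelet family, and let $a>1$ and $b>0$. Then the system $\{a^{j/2}\psi(a^j\cdot-\,bk):j,k\in\Z\}$ can be partitioned into two subsystems, both of which are uniformly minimal and incomplete in $\lt$.
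\end{theorem}

We now describe the proof and its origins. Grohs and Liehr \cite{GL} use shifts that are \emph{dual} to the sampling set. Such a shift produces a phase factor that equals one at every sample, so polynomials in the shift act on the samples in an explicit way. Applying such a polynomial to the reflected window and then conjugating its coefficients gives their counterexamples.

A hyperbolic lattice has no single dual shift. But each of its rows is an arithmetic progression, and for a Gaussian envelope the $j$-th row has a dual shift $S_j$, a modulation combined with an imaginary translation. For one row this is the imaginary periodicity of Gaussian shift-invariant spaces used in \cite{GRS}. The shifts of different rows commute only up to scalars. We exploit this to build a polynomial in the $S_j$ that preserves one row and \emph{exactly} annihilates any prescribed number of finer rows.

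The infinitely many remaining rows are handled geometrically. We remove stripes from each row, so that all fine rows have only Gaussian tails on a certain Cantor set. Propagating smallness across the gaps of this set has a cost that is again of Gaussian order, and a direct comparison of the two exponents fails. Annihilating $R$ intermediate rows reduces the exponent of the cost by a factor $a^{-2R}$, which decides the comparison. Playing Gaussian decay against the cost of propagating smallness is reminiscent of the method of Lebeau and Robbiano for the heat equation \cite{LR}.

\subsection{Outline}
Section \ref{sec:prelim} collects estimates for Gaussian wavelets and a propagation of smallness inequality for Cantor sets. In Section \ref{sec:main} we construct the dual shifts, prove a lower bound for wavelet expansions on stripes, and deduce Theorems \ref{thm:A}--\ref{thm:C}. Section \ref{sec:concl} relates the results to earlier work and lists some questions that remain.

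\section{Preliminaries on Gaussian wavelets and Cantor sets}\label{sec:prelim}

This section fixes the notation and provides the three auxiliary estimates on which the proofs rest.

\subsection{Basic operations}
Fix $a>1$ and $b>0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\lt$, and $\Delta(z,\rho)$ for the open disc with center $z$ and radius $\rho$. The unitary operators
$$
U_{j,k}\varphi(t)=a^{j/2}\varphi(a^jt-bk),\qquad j,k\in\Z,
$$
satisfy $W_\psi f(a^{-j}bk,a^{-j})=\langle f,U_{j,k}\psi\rangle$.

If $\psi(t)=\widetilde\psi(\sqrt\alpha\,t)$, then $\psi(a^jt-bk)=\widetilde\psi(a^j\sqrt\alpha\,t-\sqrt\alpha\,bk)$. After dilating the signals and changing $b$, we may therefore assume that $\alpha=1$ in Definition \ref{def:main}. Enlarge $V$ so that $V=-V$, and let $d\in\N$ exceed the degrees of all polynomials that occur. Put
\begin{gather*}
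\mathcal Q=\lspan\{t^me^{i\nu t}:0\le m<d,\ \nu\in V\},\\
\G_0=\Big\{\varphi=e^{-t^2}q: q\in\mathcal Q,\ \int_\R\varphi(t)\,dt=0\Big\}.
\end{gather*}
Then $\G_0$ is a finite-dimensional subspace of $\lt$ that contains $\Psi$ and is invariant under complex conjugation. We identify its elements with their entire extensions. The letter $C$ stands for constants that depend only on $a,b,V$ and $d$.

An \emph{expansion} is a finite sum
$$
\Phi=\sum_{j,k}U_{j,k}\varphi_{j,k},\qquad \varphi_{j,k}\in\G_0,
$$
considered together with its \emph{defining sequence} $\{\varphi_{j,k}\}$. Its $j$-th \emph{row} is $\Phi_j=\sum_kU_{j,k}\varphi_{j,k}$. We write $\Phi_{\le J}=\sum_{j\le J}\Phi_j$, and we define $\Phi_{<J}$ and $\Phi_{>J}$ accordingly. The expansion is \emph{normalized} if $\|\varphi_{j,k}\|\le1$ for all $j,k$.

\begin{lemma}\label{lem:size}
Let $\varphi\in\G_0$ with $\|\varphi\|\le1$, and let $\Phi$ be a normalized expansion. For all $x,s\in\R$ and $J\in\Z$ the following hold:
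\begin{enumerate}
\item $|\varphi(x+is)|\le Ce^{-x^2/2}e^{s^2+C|s|}$;
\item $\big|\int_{-\infty}^x\varphi(t)\,dt\big|\le Ce^{-x^2/2}$;
\item $\sum_{j\le J}|\Phi_j(x+is)|\le Ca^{J/2}\exp\big(a^{2J}s^2+Ca^J|s|\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All norms on $\mathcal Q$ are equivalent. Hence $|\varphi(z)|\le C(1+|z|)^de^{C|s|}e^{s^2-x^2}$ for $z=x+is$, which gives (1). For $x\le0$, we obtain (2) by integrating (1). For $x>0$ we use $\int_{-\infty}^x\varphi=-\int_x^\infty\varphi$. Summing (1) over $k$ gives $|\Phi_j(x+is)|\le Ca^{j/2}\exp(a^{2j}s^2+Ca^j|s|)$, and summing over $j\le J$ gives (3).
\end{proof}

\subsection{Stability of a single row}
The size of a row controls its defining sequence, for every value of $b$.

\begin{lemma}\label{lem:row}
There is $c_0>0$, depending only on $b,V$ and $d$, such that every finitely supported sequence $\{\varphi_k\}\subset\G_0$ satisfies
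$$
\sup_{x\in\R}\Big|\sum_k\varphi_k(x-bk)\Big|\ge c_0\max_k\|\varphi_k\| .
$$
\end{lemma}

\begin{proof}
Suppose not. Then there are sequences with $\max_k\|\varphi_k\|=1$ whose sums tend to zero uniformly on $\R$. After translations by multiples of $b$, the maxima are attained at $k=0$. A diagonal argument and Lemma \ref{lem:size}(1) yield a bounded sequence $\{\varphi_k\}_{k\in\Z}\subset\G_0$ with $\|\varphi_0\|=1$ and $\sum_k\varphi_k(z-bk)=0$ for real $z$. The series converges locally uniformly on $\C$, so it vanishes for all complex $z$.

Since $\mathcal Q$ is translation invariant, we can write
$$
e^{z^2}\varphi_k(z-bk)=e^{2bkz}\sum_{\nu\in V}\sum_{m<d}c_{k,\nu,m}z^me^{i\nu z}
$$
with $|c_{k,\nu,m}|\le C(1+|k|)^de^{-b^2k^2}$. The entire functions $F_{\nu,m}(z)=\sum_kc_{k,\nu,m}e^{2bkz}$ have period $i\pi/b$, and $\sum_{\nu,m}z^me^{i\nu z}F_{\nu,m}(z)=0$. Replacing $z$ by $z+in\pi/b$ gives
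$$
\sum_{\nu\in V}e^{-n\pi\nu/b}\,e^{i\nu z}\sum_{m<d}(z+in\pi/b)^mF_{\nu,m}(z)=0,\qquad n\in\N .
$$
The numbers $e^{-\pi\nu/b}$ are distinct, so the sequences $n\mapsto n^me^{-n\pi\nu/b}$ are linearly independent. Thus each inner sum vanishes as a polynomial in $n$, and $F_{\nu,m}=0$ for all $\nu$ and $m$. On the imaginary axis $F_{\nu,m}$ is an absolutely convergent Fourier series with coefficients $c_{k,\nu,m}$. These must vanish, which contradicts $\varphi_0\neq0$.
\end{proof}

\subsection{Propagation of smallness from Cantor sets}
We use the two-constants theorem of potential theory in the following standard form; see \cite[Section 4.3]{Rans}.

\begin{theorem}\label{thm:two}
Let $0<\rho_1<\rho_2$ and let $K\subset\Delta(0,\rho_1)$ be a compact set of positive logarithmic capacity. There is $\kappa\in(0,1)$ such that every entire function $F$ satisfies
$$
\sup_{\Delta(0,\rho_1)}|F|\le\Big(\sup_K|F|\Big)^\kappa\Big(\sup_{\Delta(0,\rho_2)}|F|\Big)^{1-\kappa}.
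$$
\end{theorem}

For an integer $Q\ge3$ consider the Cantor set
$$
K_Q=\Big\{\sum_{m\ge1}\epsilon_mQ^{-m}:\epsilon_m\in\{0,1\}\Big\}\subset\Big[0,\frac1{Q-1}\Big].
$$
It satisfies $QK_Q=\{0,1\}+K_Q$. Its Hausdorff dimension $\log2/\log Q$ is positive, and hence so is its logarithmic capacity. By self-similarity, one exponent works at all scales.

\begin{lemma}\label{lem:cantor}
There is $\kappa=\kappa(Q)\in(0,1)$ with the following property. Let $E=\ell(\theta+\Z+K_Q)$ with $\ell>0$ and $\theta\in\R$. Let $x\in E$, and let $\rho=\ell Q^{-m}$ for some integer $m\ge0$. Then every entire function $F$ satisfies
$$
\sup_{\Delta(x,2\rho)}|F|\le\Big(\sup_{E\cap\Delta(x,\rho)}|F|\Big)^\kappa\Big(\sup_{\Delta(x,4\rho)}|F|\Big)^{1-\kappa}.
$$
\end{lemma}

\begin{proof}
Truncating the digit expansion of $x/\ell-\theta$ after $m$ digits gives a point $x'$ with $x\in x'+\rho K_Q\subset E$. Since $K_Q\subset[0,\frac12]$, we have
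$$
x'+\rho K_Q\subset\Delta(x,\rho),\quad \Delta(x,2\rho)\subset\Delta(x',\tfrac52\rho),\quad \Delta(x',\tfrac72\rho)\subset\Delta(x,4\rho).
$$
Apply Theorem \ref{thm:two} to $w\mapsto F(x'+\rho w)$ with $K=K_Q$, $\rho_1=\frac52$ and $\rho_2=\frac72$.
\end{proof}

\section{Main results}\label{sec:main}

We first isolate one row of an expansion by means of dual shifts. This leads to a lower bound for expansions whose defining sequences avoid certain stripes. The counterexamples follow by duality.

\subsection{Dual shifts and the isolation of a row}\label{sub:dual}

Fix a positive integer multiple $\tau$ of $\pi/b$ so large that
\begin{equation}\label{eq:tau}
2\tau(a-a^{-1})>\max V-\min V .
\end{equation}

\begin{definition}
The \emph{dual shift} of the $j$-th row is the operator on entire functions given by
$$
S_jF(z)=e^{2i\tau a^jz-\tau^2}F(z+i\tau a^{-j}).
$$
\end{definition}

\begin{lemma}\label{lem:dual}
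Let $P(w)=\prod_{\nu\in V}(1-e^{\nu\tau}w)^d$. For all $j,l\in\Z$ the following hold:
\begin{enumerate}
\item $P(S_j)\Phi_j=0$ for every expansion $\Phi$;
\item $S_jS_l=\exp\big(-2\tau^2(a^{l-j}-a^{j-l})\big)S_lS_j$;
\item $S_0^mF(z)=e^{2im\tau z-m^2\tau^2}F(z+im\tau)$ for $m\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi=e^{-t^2}q$ with $q\in\mathcal Q$, and put $\zeta=a^jz-bk$. Then
$$
2i\tau a^jz-\tau^2-(\zeta+i\tau)^2=-\zeta^2+2i\tau bk,
$$
and therefore
\begin{equation}\label{eq:phase}
S_jU_{j,k}\varphi(z)=e^{2i\tau bk}\,a^{j/2}e^{-\zeta^2}q(\zeta+i\tau).
\end{equation}
As in \cite{GL}, the phase factor equals one for every $k$, because $\tau b\in\pi\Z$. So $S_j$ acts on all terms of the $j$-th row in the same way, namely through the translation $Tq=q(\cdot+i\tau)$ on $\mathcal Q$. The operator $1-e^{\nu\tau}T$ maps $p(t)e^{i\nu t}$ to $(p(t)-p(t+i\tau))e^{i\nu t}$, which lowers the degree of the polynomial $p$. Hence $P(T)=0$ on $\mathcal Q$, and (1) follows.

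For (2), compute
$$
S_jS_lF(z)=e^{-2\tau^2a^{l-j}}\,e^{2i\tau(a^j+a^l)z-2\tau^2}F\big(z+i\tau(a^{-j}+a^{-l})\big)
$$
and exchange $j$ and $l$. Assertion (3) holds because $S_0$ is the translation by $i\tau$ conjugated with multiplication by $e^{z^2}$.
\end{proof}

We call $B$ a \emph{difference operator} if it has the form
\begin{equation}\label{eq:diff}
BF(z)=\sum_{\mu=1}^Lc_\mu e^{i\omega_\mu z}F(z+is_\mu),\qquad c_\mu\in\C,\quad \omega_\mu,s_\mu\in\R .
\end{equation}
Every polynomial in the dual shifts is a difference operator. By Lemma \ref{lem:size}(3) with $J=-1$, for each difference operator $B$ there is a constant $M_B$ such that all normalized expansions satisfy
\begin{equation}\label{eq:coarse}
|B\Phi_{<0}(x+is)|\le M_B\exp\big(a^{-2}s^2+M_B|s|\big),\qquad x,s\in\R .
\end{equation}

\begin{proposition}\label{prop:filter}
For every $R\in\N$ and $\varepsilon>0$ there is a difference operator $B$ such that every normalized expansion $\Phi$ satisfies
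\begin{enumerate}
\item $B\Phi_j=0$ for $1\le j\le R$;
\item $B\Phi_0=\Phi_0$;
\item $\sup_\R|B\Phi_{<0}|\le\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
By a \emph{word} we mean a finite product of operators from $\{S_1,\dots,S_R\}$. The empty word is the identity. By Lemma \ref{lem:dual}(2), for every word $X$ and every $j$ there is a number $q_j(X)>0$ with $S_jX=q_j(X)XS_j$. Consequently, by Lemma \ref{lem:dual}(1),
\begin{equation}\label{eq:move}
P\big(S_j/q_j(X)\big)X\Phi_j=XP(S_j)\Phi_j=0 .
\end{equation}

\textbf{Step 1: the finer rows.} Put $D_0=\mathrm{Id}$. Suppose that $1\le l\le R$ and that $D_{l-1}$ is a linear combination of the words in a finite set $\mathcal X_{l-1}$. Define
$$
D_l=\Big(\prod_{X\in\mathcal X_{l-1}}P\big(S_l/q_l(X)\big)\Big)D_{l-1}.
$$
The factors in the product commute, so \eqref{eq:move} gives $D_l\Phi_l=0$. Moreover, $D_l$ annihilates everything that $D_{l-1}$ annihilates. Hence $D=D_R$ annihilates $\Phi_1,\dots,\Phi_R$. Since $P(0)=1$, it has the form
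$$
D=\mathrm{Id}+\sum_{X\in\mathcal X}c_XX
$$
with a finite set $\mathcal X$ of non-empty words.

\textbf{Step 2: the row $j=0$.} For $X\in\mathcal X$, Lemma \ref{lem:dual}(2) and \eqref{eq:tau} give
$$
q_0(X)\le e^{-2\tau^2(a-a^{-1})}<e^{-\tau(\max V-\min V)} .
$$
The zeros of $P$ are the numbers $e^{-\nu\tau}$, $\nu\in V$. The zeros of
$$
P^*(w)=\prod_{X\in\mathcal X}P\big(w/q_0(X)\big)
$$
are the numbers $q_0(X)e^{-\nu\tau}$, and all of these are smaller than $e^{-\tau\max V}$. Thus both $P^*$ and $w$ are invertible in the finite-dimensional algebra $\C[w]/(P)$. For $m\in\N$, let $h_m$ be the polynomial of degree less than $\deg P$ that represents $w^{-m}(P^*)^{-1}$ in this algebra. Set
$$
H_m(w)=w^mP^*(w)h_m(w),\qquad B_m=H_m(S_0)D .
$$
Since $H_m\equiv1$ modulo $P$, we have $H_m(S_0)\Phi_0=\Phi_0$. Since $P^*$ divides $H_m$, identity \eqref{eq:move} gives $H_m(S_0)X\Phi_0=0$ for all $X\in\mathcal X$. So every $B_m$ satisfies (1) and (2).

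\textbf{Step 3: the coarser rows.} Let $M$ denote constants independent of $m$ and $\Phi$. The polynomial $H_m$ contains only powers $w^{m'}$ with $m\le m'\le m+M$. Its coefficients are bounded by $M^{m+1}$, because multiplication by $w^{-1}$ is a fixed linear map on $\C[w]/(P)$. By Lemma \ref{lem:dual}(3) and \eqref{eq:coarse}, applied to $D$,
$$
\sup_\R|S_0^{m'}D\Phi_{<0}|\le M\exp\big(-(1-a^{-2})\tau^2m'^2+Mm'\big).
$$
Hence $\sup_\R|B_m\Phi_{<0}|\to0$ as $m\to\infty$, uniformly over all normalized expansions. For large $m$, the operator $B=B_m$ also satisfies (3).
\end{proof}

\subsection{Stripes and uniform minimality}\label{sub:stripes}

Fix integers $r\ge2$ and $Q\ge8r+1$ with $Q\equiv1\pmod r$, and put
$$
\beta=\frac1{256r^2}.
$$

\begin{definition}
Let $N>0$. A sequence $\{\ell_j\}_{j\in\Z}$ is \emph{$N$-admissible} if for all $j\in\Z$
$$
Na^{-j}\le\ell_j<QNa^{-j}\qquad\text{and}\qquad \ell_j/\ell_{j+1}\in\{1,Q,Q^2,\dots\}.
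$$
For such a sequence and $n\in\{0,\dots,r-1\}$ we define
$$
I_n=\Big\{(j,k)\in\Z^2:\ \dist\Big(\frac{a^{-j}bk}{\ell_j},\ \frac nr+\Z\Big)\ge\frac1{4r}\Big\}.
$$
\end{definition}

For any $h>0$ we obtain an $N$-admissible sequence by letting $\ell_j$ be the smallest element of $hQ^{\Z}$ that is at least $Na^{-j}$. The set $I_n$ arises from the lattice by deleting, in the $j$-th row, a periodic family of stripes with period $\ell_j$.

\begin{lemma}\label{lem:stripes}
For every $N$-admissible sequence the following hold.
\begin{enumerate}
\item The sets $\Z^2\setminus I_n$ are pairwise disjoint. If $N\ge2rb$, then $I_0\cap\dots\cap I_{r-1}$ meets every row.
\item If $j\in\Z$ and $x\in\R$ satisfy $\dist(x/\ell_j,\frac nr+\Z)\le\frac1{8r}$, then
$$
\sum_{k:\,(j,k)\in I_n}e^{-(a^jx-bk)^2/2}\le Ce^{-\beta N^2}.
$$
\item If $x\in\ell_J(\frac nr+\Z+K_Q)$, then the hypothesis of {\rm(2)} holds for every $j\ge J$.
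\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets $\frac nr+\Z$ have mutual distances at least $\frac1r$, which gives the first claim. For fixed $j$, the numbers $a^{-j}bk/\ell_j$ form an arithmetic progression with step at most $b/N\le\frac1{2r}$. One of them lies in $[\frac1{4r},\frac3{4r}]$, and the corresponding index belongs to every $I_n$.

(2) For $(j,k)\in I_n$ we have $|x-a^{-j}bk|\ge\ell_j/(8r)$, and hence $|a^jx-bk|\ge N/(8r)$. Each term of the sum is therefore at most $e^{-\beta N^2}e^{-(a^jx-bk)^2/4}$.

(3) Put $E_n=\frac nr+\Z+K_Q$. From $Q\equiv1\pmod r$ and $QK_Q=\{0,1\}+K_Q$ we get $QE_n\subset E_n$. Thus $\ell_JE_n\subset\ell_jE_n$ for $j\ge J$. It remains to note that $K_Q\subset[0,\frac1{8r}]$.
\end{proof}

The next inequality is the core of the paper.

\begin{theorem}\label{thm:key}
There is $N_0$, depending only on $a,b,V,d,r$ and $Q$, with the following property. Let $N\ge N_0$, let $\{\ell_j\}$ be $N$-admissible, and let $n\in\{0,\dots,r-1\}$. Then every expansion $\Phi$ whose defining sequence is supported in $I_n$ satisfies
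\begin{equation}\label{eq:key}
\max_{j,k}\|\varphi_{j,k}\|\le e^{\beta N^2/2}\,\|\Phi\| .
\end{equation}
\end{theorem}

\begin{proof}
Let $c_0$ and $\kappa=\kappa(Q)$ be the constants of Lemmas \ref{lem:row} and \ref{lem:cantor}. Choose $R\in\N$ with
\begin{equation}\label{eq:R}
16\,Q^2a^{-2R-2}\le\tfrac14\kappa^2\beta .
\end{equation}
Let $B$ be the operator that Proposition \ref{prop:filter} provides for this $R$ and $\varepsilon=c_0/2$. Let $\rho_0\ge1$ be an upper bound for the numbers $|s_\mu|$ in its representation \eqref{eq:diff}. These choices are made before $N$ is chosen. In the rest of the proof, $M\ge1$ denotes constants that depend only on $a,b,V,d,r$ and $Q$.

Put $\delta=e^{-\beta N^2/2}$ and suppose that \eqref{eq:key} fails. By homogeneity we may assume that
$$
\max_{j,k}\|\varphi_{j,k}\|=1,\qquad\|\Phi\|<\delta .
$$
We may also assume that the maximum is attained in the row $j=0$. Indeed, if it is attained in the row $j_0$, we replace $\Phi$ by $a^{-j_0/2}\Phi(a^{-j_0}\cdot)$ and $\{\ell_j\}$ by $\{a^{j_0}\ell_{j+j_0}\}$, which is again $N$-admissible.

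Proposition \ref{prop:filter} gives
\begin{equation}\label{eq:F}
F\coloneqq B\Phi_{\le R}=\Phi_0+B\Phi_{<0},
\end{equation}
and together with Lemma \ref{lem:row} it implies
\begin{equation}\label{eq:lower}
\sup_\R|F|\ge c_0/2 .
\end{equation}
We show that \eqref{eq:lower} is impossible for large $N$. Set
$$
\ell=\ell_{R+1},\qquad E=\ell\big(\tfrac nr+\Z+K_Q\big),
$$
and let $N\ge a^{R+1}\rho_0$, so that $\ell\ge\rho_0$. Then there is $\rho=\ell Q^{-m}$ with an integer $m\ge0$ and $\rho_0\le\rho<Q\rho_0$.

\textbf{Step 1: the fine rows are invisible on $E$.} Let $x,x'\in E$ and $j>R$. By Lemma \ref{lem:size}(2),
$$
\Big|\int_x^{x'}U_{j,k}\varphi_{j,k}(t)\,dt\Big|\le Ca^{-j/2}\Big(e^{-(a^jx-bk)^2/2}+e^{-(a^jx'-bk)^2/2}\Big).
$$
We sum over those $k$ with $(j,k)\in I_n$, using Lemma \ref{lem:stripes}(2) and (3), and then over $j>R$. This gives $|\int_x^{x'}\Phi_{>R}|\le Ce^{-\beta N^2}\le C\delta$. By the Cauchy--Schwarz inequality, $|\int_x^{x'}\Phi|\le|x-x'|^{1/2}\delta$. Hence
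\begin{equation}\label{eq:small}
\Big|\int_x^{x'}\Phi_{\le R}(t)\,dt\Big|\le M\delta\qquad\text{for }x,x'\in E,\ |x-x'|<\rho .
\end{equation}

\textbf{Step 2: $F$ is small on $E$.} Fix $x\in E$ and consider the entire function $G(z)=\int_x^z\Phi_{\le R}(\zeta)\,d\zeta$. By Lemma \ref{lem:size}(3) and $\rho<Q\rho_0$, we have $|G|\le M$ on $\Delta(x,4\rho)$. By \eqref{eq:small}, we have $|G|\le M\delta$ on $E\cap\Delta(x,\rho)$. Lemma \ref{lem:cantor} gives $|G|\le M\delta^\kappa$ on $\Delta(x,2\rho)$, and Cauchy's estimate yields
$$
|\Phi_{\le R}(z)|=|G'(z)|\le M\delta^\kappa\qquad\text{for }|z-x|\le\rho .
$$
The value $B\Phi_{\le R}(x)$ involves only the points $x+is_\mu$, which lie in this closed disc, and $|e^{i\omega_\mu x}|=1$. Therefore
\begin{equation}\label{eq:FE}
\sup_E|F|\le M\delta^\kappa .
\end{equation}

\textbf{Step 3: $F$ is small on $\R$.} The rows $1,\dots,R$ do not appear on the right-hand side of \eqref{eq:F}. By Lemma \ref{lem:size}(3) with $J=0$ and by \eqref{eq:coarse},
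$$
|F(x+is)|\le M\exp(s^2+M|s|),\qquad x,s\in\R .
$$
We apply Lemma \ref{lem:cantor} a second time, now with radius $\ell$. In view of \eqref{eq:FE}, every $x\in E$ satisfies
$$
\sup_{\Delta(x,2\ell)}|F|\le M\delta^{\kappa^2}\exp(16\ell^2+M\ell).
$$
These discs cover the real line. Since $\ell<QNa^{-R-1}$, condition \eqref{eq:R} gives $16\ell^2\le\frac14\kappa^2\beta N^2$. Since $\delta^{\kappa^2}=e^{-\kappa^2\beta N^2/2}$, we arrive at
$$
\sup_\R|F|\le M\exp\big(-\tfrac14\kappa^2\beta N^2+MN\big).
$$
This contradicts \eqref{eq:lower} once $N$ exceeds a number $N_0$ that depends only on $a,b,V,d,r$ and $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $r=2$, $Q=17$, $N\ge\max\{N_0,4b\}$ and any $N$-admissible sequence. By Theorem \ref{thm:key}, the system $\{U_\lambda\psi:\lambda\in I_n\}$ is uniformly minimal for $n=0,1$. By Lemma \ref{lem:stripes}(1), we have $I_0\cup I_1=\Z^2$, and there are distinct $\lambda_0,\lambda_1\in I_0\cap I_1$. Partition $\Z^2$ into $I_0\setminus\{\lambda_0\}$ and its complement, which is contained in $I_1\setminus\{\lambda_1\}$. Both subsystems are uniformly minimal. The closed span of the first does not contain $U_{\lambda_0}\psi$, and that of the second does not contain $U_{\lambda_1}\psi$.
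\end{proof}

\subsection{Consequences for wavelet phase retrieval}\label{sub:conseq}

By duality, Theorem \ref{thm:key} allows us to prescribe summable wavelet coefficients on $I_n$.

\begin{corollary}\label{cor:interp}
In the setting of Theorem \ref{thm:key}, let $\{\eta_\lambda\}_{\lambda\in I_n}\subset\G_0$ satisfy $\sum_\lambda\|\eta_\lambda\|<\infty$. Then there is $w\in\lt$ with $\|w\|\le e^{\beta N^2/2}\sum_\lambda\|\eta_\lambda\|$ and
$$
\langle w,U_\lambda\varphi\rangle=\langle\eta_\lambda,\varphi\rangle\qquad\text{for all }\lambda\in I_n,\ \varphi\in\G_0 .
$$
\end{corollary}

\begin{proof}
By \eqref{eq:key}, the map $\sum_\lambda U_\lambda\varphi_\lambda\mapsto\sum_\lambda\langle\varphi_\lambda,\eta_\lambda\rangle$ is a well-defined linear functional on the space of expansions supported in $I_n$. Its norm is at most $e^{\beta N^2/2}\sum_\lambda\|\eta_\lambda\|$. Let $w$ represent its extension to the closure of this space.
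\end{proof}

For $u\in\lt$ we define
$$
\sigma(u)=\{\lambda\in\Z^2:\langle u,U_\lambda\varphi\rangle\neq0\text{ for some }\varphi\in\G_0\}.
$$
Since $\Psi\subset\G_0$, the following statement contains the first assertion of Theorem \ref{thm:B}.

\begin{theorem}\label{thm:disjoint}
Let $r\ge2$, $f\in\lt$ and $\varepsilon>0$. There are linearly independent $u_0,\dots,u_{r-1}\in\lt$ such that $\|u_0-f\|<\varepsilon$ and the sets $\sigma(u_n)$ are pairwise disjoint.
\end{theorem}

\begin{proof}
By density we may assume that $f$ is a non-zero step function whose jumps lie in $h\Z\cap[-A,A]$ for some $h,A>0$, and that $\varepsilon<\|f\|$. Fix $Q\equiv1\pmod r$ with $Q\ge8r+1$ and $Qh\ge8rA$. Let $N\ge\max\{N_0,8rA,2rb\}$, and let $\ell_j$ be the smallest element of $hQ^\Z$ that is at least $Na^{-j}$.

\textbf{Step 1: the function $u_0$.} Let $\eta_{j,k}$ be the orthogonal projection of $U_{j,k}^*f$ onto $\G_0$. Then $\langle f,U_{j,k}\varphi\rangle=\langle\eta_{j,k},\varphi\rangle$ for all $\varphi\in\G_0$. We claim that
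\begin{equation}\label{eq:eta}
\sum_{(j,k)\in I_0}\|\eta_{j,k}\|\le C_fe^{-\beta N^2},
\end{equation}
where $C_f$ denotes constants independent of $N$.

Suppose first that $j\ge0$. Each jump $x$ of $f$ satisfies $\dist(x/\ell_j,\Z)\le\frac1{8r}$. Indeed, either $\ell_j\le h$, and then $x\in\ell_j\Z$, or $\ell_j\ge Qh\ge8rA$. Integration by parts and Lemma \ref{lem:size}(2) give
$$
\|\eta_{j,k}\|\le C_fa^{-j/2}\sum_xe^{-(a^jx-bk)^2/2},
$$
where $x$ runs through the jumps of $f$. By Lemma \ref{lem:stripes}(2), the $j$-th row contributes at most $C_fa^{-j/2}e^{-\beta N^2}$ to \eqref{eq:eta}.

If $j<0$, then $\ell_j\ge N\ge8rA$, so Lemma \ref{lem:stripes}(2) applies to every $x\in[-A,A]$. By Lemma \ref{lem:size}(1),
$$
\|\eta_{j,k}\|\le Ca^{j/2}\int_{-A}^A|f(x)|e^{-(a^jx-bk)^2/2}\,dx ,
$$
and the $j$-th row contributes at most $C_fa^{j/2}e^{-\beta N^2}$. Summation over $j$ proves \eqref{eq:eta}.

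Corollary \ref{cor:interp} now provides $w$ with $\|w\|\le C_fe^{-\beta N^2/2}$ such that $u_0=f-w$ satisfies
\begin{equation}\label{eq:u0}
\sigma(u_0)\subset\Z^2\setminus I_0 .
\end{equation}
We fix $N$ so large that $\|w\|<\varepsilon$. In particular, $u_0\neq0$.

\textbf{Step 2: the remaining functions.} By Lemma \ref{lem:stripes}(1) there are distinct indices $\lambda_1,\dots,\lambda_{r-1}$ in $I_0\cap\dots\cap I_{r-1}$. Choose a real-valued $\eta\in\G_0$ with $\|\eta\|=1$. For $1\le n\le r-1$, apply Corollary \ref{cor:interp} on $I_n$, with $\eta$ at the index $\lambda_n$ and zero elsewhere. This gives $u_n\in\lt$ with
\begin{equation}\label{eq:un}
\sigma(u_n)\subset(\Z^2\setminus I_n)\cup\{\lambda_n\},\qquad\langle u_n,U_{\lambda_n}\eta\rangle=1 .
\end{equation}
By Lemma \ref{lem:stripes}(1) and the choice of the $\lambda_n$, the sets on the right-hand sides of the inclusions in \eqref{eq:u0} and \eqref{eq:un} are pairwise disjoint. Finally, suppose that $\sum_nc_nu_n=0$. Testing against $U_{\lambda_n}\eta$ gives $c_n=0$ for $n\ge1$, and then $c_0=0$ because $u_0\neq0$.
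\end{proof}

We can now conjugate coefficients, as in \cite{GL}.

\begin{proof}[Proof of Theorem \ref{thm:A} for $\lt$]
Given $f$ and $\varepsilon$, let $u_0,\dots,u_{r-1}$ be as in Theorem \ref{thm:disjoint}. For $c\in\C^r$ put $f_c=\sum_nc_nu_n$. At each $\lambda\in\Lambda$ at most one of the numbers $W_\psi u_n(\lambda)$ is non-zero. Hence
\begin{equation}\label{eq:moduli}
|W_\psi f_c(\lambda)|=\sum_{n=0}^{r-1}|c_n|\,|W_\psi u_n(\lambda)|,\qquad\psi\in\Psi,\ \lambda\in\Lambda .
\end{equation}
In particular, $f_c$ and $f_{\bar c}$ have the same scalogram samples. By linear independence, $f_c\sim f_{\bar c}$ holds only if $\bar c$ is a unimodular multiple of $c$. Take $r=2$ and $c=(1,it)$ with a small $t>0$. Then $f_c\nsim f_{\bar c}$, and $\|f_c-f\|<\varepsilon$.
\end{proof}

\subsection{Real-valuedness}\label{sub:real}

For a real-valued wavelet, the signals $f$ and $\bar f$ have the same scalogram. For the Mexican hat, the substantial part of Theorem \ref{thm:A} is therefore the one about $\ltr$. It follows from the invariance of $\G_0$ under complex conjugation.

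\begin{proof}[End of the proofs of Theorems \ref{thm:B} and \ref{thm:A}]
Let $f$ be real-valued. In the proof of Theorem \ref{thm:disjoint} we may then take a real-valued step function. Since $\langle\bar u,U_\lambda\varphi\rangle=\overline{\langle u,U_\lambda\bar\varphi\rangle}$, we have $\sigma(\bar u)=\sigma(u)$, and thus $\sigma(\operatorname{Re}u)\subset\sigma(u)$ for every $u\in\lt$. As $\eta$ is real-valued, \eqref{eq:u0} and \eqref{eq:un} remain true when each $u_n$ is replaced by its real part. Moreover, $\|\operatorname{Re}u_0-f\|\le\|u_0-f\|<\varepsilon$. These are the only properties used for disjointness and linear independence, so Theorem \ref{thm:B} is proved.

With real-valued $u_n$ and $t>0$, the $2^{r-1}$ signals
$$
u_0+t(\pm u_1\pm\dots\pm u_{r-1})
$$
are real-valued and pairwise inequivalent. By \eqref{eq:moduli} they have the same scalogram samples, and for small $t$ they lie within distance $\varepsilon$ of $f$. This proves Theorem \ref{thm:A} for $\ltr$.
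\end{proof}

\begin{remark}[Several voices per octave]
Theorems \ref{thm:A}--\ref{thm:C} also hold for the sets $\{(a^{-j}b_jk,a^{-j}):j,k\in\Z\}$, provided that $b_j>0$ takes only finitely many values. This covers the grids with several voices per octave from \cite[Section 3.3]{Daub}. To see this, define $S_j$ and the polynomial of the $j$-th row with a multiple $\tau_j$ of $\pi/b_j$ that depends only on $b_j$ and satisfies \eqref{eq:tau}. In Lemma \ref{lem:dual}(2), $\tau^2$ becomes $\tau_j\tau_l$, and the proof of Proposition \ref{prop:filter} goes through. The operator $B$ now depends on $(b_0,\dots,b_R)$. Only finitely many such tuples occur after the rescaling in the proof of Theorem \ref{thm:key}, so all constants remain uniform.
\end{remark}

\section{Conclusions and open problems}\label{sec:concl}

We close by placing the results among the known uniqueness theorems and by stating what our method leaves open.

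\subsection{Compactly supported wavelets}
For a wavelet $\psi$ supported in $[-L,L]$, there is an elementary reason for non-uniqueness. Dilation by $a$ is a bilateral shift of infinite multiplicity on $L^2(0,\infty)$, so finitely many of its orbits cannot span that space. Hence there is $u\ne0$, supported in $(0,\infty)$, that is orthogonal to all $U_{j,k}\psi$ with $|k|\le L/b$. Its coefficients vanish unless $k>L/b$. In the same way one finds $v\ne0$, supported in $(-\infty,0)$, whose coefficients vanish unless $k<-L/b$. Then $u+v$ and $u-v$ have the same scalogram samples.

A Gaussian wavelet vanishes on no interval, so this argument is not available. The stripes of Section \ref{sub:stripes} replace the two half-lines, and Theorem \ref{thm:key} shows that the Gaussian tails can be cancelled exactly.

\subsection{Restricted signal classes and earlier work}
Mallat and Waldspurger \cite{MW} proved that the Cauchy wavelet scalogram determines analytic signals. For recent work on continuous wavelet transforms in arbitrary dimension we refer to \cite{Fuhr}. Sampling theorems have mostly relied on bandlimiting, either of the wavelet, combined with decay of the signal \cite{ADGT}, or of the signal \cite{ABW1}. The recent paper \cite{LNWZ} on the Morlet wavelet also concerns bandlimited signals.

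Every wavelet in a Gaussian family has finitely many vanishing moments, since its Fourier transform is entire and not identically zero. By \cite{ABW1}, each pair $(\Psi,\Lambda)$ in Theorem \ref{thm:A} is thus a uniqueness pair for the real-valued bandlimited functions. Theorem \ref{thm:A} shows that this uniqueness is lost on passing to the closure $\ltr$ of that class. For the Mexican hat, the scalogram on any set of positive measure does determine all of $\ltr$ up to sign \cite{ABW2}, so the loss is caused by sampling alone.

The sampling theorem in \cite{ABW2} for three Poisson-type wavelets is consistent with our results. Those wavelets do not have a Gaussian envelope, and our theorems say nothing about them. Finally, Theorem \ref{thm:C} says that the complement property fails. The necessity of this property for phase retrieval is due to \cite{BCE} in finite dimensions; see \cite{CCD} for Hilbert spaces.

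\subsection{Open problems}
The identity \eqref{eq:phase} uses that each row of the sampling set is an arithmetic progression. For the STFT with windows of the form ``polynomial times Gaussian'', the lattice barrier can be avoided by irregular uniformly discrete sets \cite{DGLT}. It is natural to ask whether the same happens here.

\begin{problem}
Is there a set $\Lambda$, uniformly discrete in the hyperbolic metric of the upper half-plane, on which the Mexican hat scalogram or the Morlet scalogram determines every $f\in\ltr$ up to sign?
\end{problem}

Our counterexamples come from a duality argument in $\lt$, which gives no information on their smoothness. This leaves a gap between our theorems and the result for bandlimited signals.

\begin{problem}
Can the functions $u_n$ in Theorem \ref{thm:B} be chosen infinitely differentiable?
\end{problem}

By the solution of the Kadison--Singer problem \cite{MSS}, a Bessel sequence of unit vectors is a finite union of Riesz sequences. The number of pieces obtained in this way grows with the Bessel bound. Theorem \ref{thm:C} needs only two pieces, but it provides the weaker property of uniform minimality.

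\begin{problem}
Is the system in Theorem \ref{thm:C} a union of two Riesz sequences for all $a>1$ and $b>0$?
\end{problem}

\end{document}
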